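\documentclass[11pt]{article}

\usepackage{times}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{{\bf E}}
\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DMC}{{\small\textsc{DMC}}}
\newcommand{\RULE}{{\small\textsc{RULE}}}
\newcommand{\yes}{\mathcal{D}_{\rm yes}}
\newcommand{\no}{\mathcal{D}_{\rm no}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Communication complexity of estimating the maximum matching size\\ in the message-passing model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edges of a graph on $n$ vertices are divided among $k$ sites that communicate point to point. Huang, Radunovic, Vojnovic and Zhang proved that reporting a constant-factor approximate maximum matching takes $\Omega(kn)$ bits. They asked for the complexity of the counting version, in which only the size of the matching has to be approximated.

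We show that counting is polynomially cheaper than reporting, for every fixed approximation ratio $\alpha<1$ and every $k\le n$. In general graphs, $O(kn^{1-\kappa})$ bits suffice for some $\kappa=\kappa(\alpha)>0$. If $\alpha<1/2$, then $O(k\sqrt n\log^4 n)$ bits suffice.

We also show that polylogarithmic communication is impossible, however many rounds are allowed. For every fixed $\alpha>0$, counting takes $2^{\Omega((\log n)^{1/4})}$ bits already with $O(1/\alpha^2)$ sites. The same bound holds with two sites for some constant $\alpha<1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a large graph is stored on many machines, the traffic between them often dominates the cost of computing with it. Sometimes only the value of an optimal solution is needed. The answer is then a single number, and one may hope to obtain it with far less communication than a solution would take. We study this question for maximum matching.

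We work in the \emph{message-passing model}. There are $k\ge2$ sites and a graph $G=(V,E)$ on a known set of $n$ vertices. The edges are split arbitrarily into disjoint sets $E^1,\ldots,E^k$, and site $i$ sees only $E^i$. We use the customary formulation with a \emph{coordinator}, who has no input, has a private channel to each site, and announces the result. The cost of a protocol is the worst-case total number of bits sent. Neither the number of rounds nor local computation is restricted.

Huang, Radunovic, Vojnovic and Zhang~\cite{HRVZ} proved that, for $k\le n$, reporting an $\alpha$-approximate maximum matching costs $\Omega(\alpha^2kn)$ bits. Their argument reads the answers to set-disjointness instances off the reported edges, so it does not apply to a protocol that outputs only a number. They left the counting version open, and raised the possibility that it has a cheaper protocol.

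\subsection{Summary of results}\label{sec:results}

Let $\mu(G)$ be the size of a maximum matching in $G$. In Distributed Matching Counting (\DMC) with ratio $\alpha$, the coordinator has to output a number in $[\alpha\mu(G),\mu(G)]$ with probability at least $3/4$. Our first theorem shows that the $\Omega(kn)$ bound fails for \DMC\ by a polynomial factor, at every fixed ratio below $1$ and throughout the range of $k$.

\begin{theorem}\label{thm:upper}
Let $0<\alpha<1$ be a constant and let $2\le k\le n$. On general graphs, \DMC\ with ratio $\alpha$ has a randomized protocol of cost
\begin{enumerate}
\item[(a)] $O(k\sqrt n\log^4n)$, if $\alpha<1/2$;
\item[(b)] $O(kn^{1-\kappa})$ in all cases, where $\kappa>0$ depends only on $\alpha$.
\end{enumerate}
\end{theorem}

The guarantee is multiplicative and needs no assumption on the degrees or on the partition. A cost of $\Omega(k)$ is unavoidable, since a protocol has to tell an empty graph from a single edge held by an unknown site.

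The ratio $\alpha=1/k$ can be achieved with $O(k\log n)$ bits, by taking the largest of the sites' own matching sizes. It is natural to ask whether ${\rm poly}(k,\log n)$ bits are also enough for some constant ratio. Our second theorem shows that they are not.

\begin{theorem}\label{thm:lower}
There are absolute constants $\kappa_0,C>0$ such that, for all large $n$, every randomized protocol for \DMC\ has cost at least $2^{\kappa_0(\log n)^{1/4}}$ in each of the following cases, even on bipartite graphs:
\begin{enumerate}
\item[(a)] $2^{-\kappa_0(\log n)^{1/4}}\le\alpha\le1$ and $k\ge C/\alpha^2$;
\item[(b)] $1-10^{-7}\le\alpha\le1$ and $k\ge2$.
\end{enumerate}
\end{theorem}

To our knowledge, for a constant number of sites and a constant ratio $1/k<\alpha<1$, neither a protocol of cost $o(n)$ nor a superlogarithmic lower bound was known. The two theorems do not match, and the exact dependence on $n$ remains open.

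We now outline the proofs. The protocols run the random greedy independent set algorithm on a sample of the vertices and tell the sites the result. The vertices with no neighbour in the independent set induce a sparse graph, which can be explored locally. The difficulty is that no site knows this graph. Most edges that a site offers may lead out of it, and checking an endpoint may require asking all $k$ sites. We ask the sites in random order and stop at the first objection. A harmonic potential shows that an endpoint is either objected to by many sites, or rarely offered. This keeps the cost linear in $k$, even when the construction is nested to find augmenting paths.

For the lower bound, Alice holds a graph and Bob holds a constant fraction $Z$ of its vertices. They must decide whether $Z$ induces a large matching. Ruzsa--Szemer\'edi graphs, the usual source of such instances, do not resist interaction, because an induced matching of the decomposition can be named in $O(\log n)$ bits. In our construction the vertices are words and the edges are applications of rewriting rules. Alice knows which rules are allowed. Bob knows a hidden weight for every symbol, and these weights define $Z$. An edge inside $Z$ needs an allowed rule that lowers the weight in every position it rewrites. We show that such a rule is hard to find, and that a protocol which cannot find one cannot tell whether these edges are present.

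\subsection{Related work}

For reporting, greedy gives ratio $1/2$ with $O(kn\log n)$ bits~\cite{HRVZ}, and two parties can find a maximum bipartite matching with $O(n\log^2n)$ bits~\cite{BBEMN}. For counting, the streaming algorithm of Assadi, Khanna and Li~\cite{AKL17} uses $\tilde O(\alpha^2n)$ space, which again gives $\tilde O(kn)$ bits at a constant ratio. Polylogarithmic space suffices for a constant ratio if the edges arrive in random order~\cite{FHM}. Lower bounds for counting are known for one-way and simultaneous communication and for a bounded number of passes~\cite{AKL17,AKSY,AN21,EHLMO}. Graphs of bounded degree cannot prove Theorem~\ref{thm:lower}, since their matching size can be estimated by local exploration~\cite{YYI}.

In the query setting, Behnezhad~\cite{Beh} obtained ratio $1/2-\eps$ with $\tilde O(n)$ adjacency-list queries. Bhattacharya, Kiss and Saranurak~\cite{BKS} obtained additive error $\eps n$ with $n^{2-\Omega_\eps(1)}$ adjacency-matrix queries. Azarmehr et al.~\cite{ABCGLR} obtained ratio $1/3$, with additive error $\eps n$, from $\tilde O(\sqrt n)$ queries that each return a whole neighbourhood. Simulating any of these directly can cost $\Omega(n)$ bits.

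Our protocols use several known ideas. Veldt~\cite{Veldt} showed that the complement of the random greedy independent set is a $2$-approximate vertex cover in expectation, and matchings were extracted from this process in~\cite{ABKNS,McG26}. A spread-out fractional matching is combined with maximal matchings of a sparse remainder in~\cite{ABCGLR}. Discarding the neighbours of a few vertices is the basic step of the container method~\cite{KW}. The passage from a weak approximation to ratio $1-\eps$ follows McGregor~\cite{McG05} and its implementation by nested oracles in~\cite{BKS}.

Our search problem is modelled on that of Yamakawa and Zhandry~\cite{YZ}. Its analysis follows G\"o\"os, Gur, Jain and Li~\cite{GGJL} and uses the density-restoring partitions of~\cite{GPW}. Hiding parities on a matching goes back to the Boolean hidden matching problem~\cite{GKKRW}. Routing all unimportant edges through a small shared set of vertices appears in~\cite{AKLY,HRVZ}.

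\subsection{Roadmap}

Section~\ref{sec:prelim} states the results that we use. Section~\ref{sec:lb} proves Theorem~\ref{thm:lower} and Section~\ref{sec:up} proves Theorem~\ref{thm:upper}. These two sections can be read independently. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic facts and notation}

We write $[q]=\{1,\ldots,q\}$, and $\log$ is to base $2$. The subgraph induced by $A$ is $G[A]$. Given nonnegative edge weights, the \emph{load} of a vertex is the total weight of its edges.

\begin{lemma}[Edmonds~\cite{Edm}]\label{lem:edmonds}
If all loads are at most $1$ and, for every $j$, each set of $2j+1$ vertices spans weight at most $j$, then the total weight is at most $\mu(G)$.
\end{lemma}

For every graph we also have
\begin{equation}\label{eq:turan}
|E|^2\le\mu(G)\sum_v\deg(v)^2 .
\end{equation}
Indeed, order the edges at random and keep those that precede all adjacent edges. This shows $\mu(G)\ge\sum_{uv\in E}1/(\deg u+\deg v)$, and (\ref{eq:turan}) follows from the Cauchy--Schwarz inequality.

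\subsection{Information theory}

The \emph{deficit} of a random $Y\in\{0,1\}^m$ is $\Delta(Y)=m-H(Y)$. By Pinsker's inequality, $Y$ is within total variation distance $\sqrt{\Delta(Y)}$ of uniform. A single bit $Y$ has deficit at most $(\E(-1)^Y)^2$. The \emph{density} of $B\subseteq\{0,1\}^m$ is $|B|/2^m$.

\begin{lemma}[Level-2 inequality, {\cite[Section 9.5]{OD}}]\label{lem:level2}
If $b$ is uniform on a set of density at least $2^{-d}$, where $d\ge1$, then $\sum_{u\ne v}\big(\E(-1)^{b_u+b_v}\big)^2=O(d^2)$.
\end{lemma}

\subsection{Communication complexity}

The coordinator repeatedly selects a site, sends it a message and receives a reply. Messages are nonempty and self-delimiting. Hence, in a protocol of cost $c$, the conversation between one site and everybody else is a two-party protocol of cost $O(c)$. The \emph{advantage} of a protocol for two input distributions is the difference of its acceptance probabilities under them.

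We allow public coins. By Newman's argument~\cite{New}, the coordinator can replace them by sending $O(\log(kn))$ private random bits to every site, at the price of $1/100$ in the error probability.

\subsection{Local simulation of greedy matching}\label{sec:local}

Give the edges of a simple graph independent uniform ranks in $[0,1]$, and let $M$ be the maximal matching built greedily in order of rank. The following \emph{local search} from a vertex $v$ is taken from~\cite{Beh}. It scans the edges $vw$ in increasing rank, calls ${\rm Edge}(vw,w)$ on each, and stops at the first call that returns true. The procedure ${\rm Edge}(e,w)$ scans, in increasing rank, the edges $ww'$ of rank smaller than that of $e$, and calls ${\rm Edge}(ww',w')$ on each. It returns false as soon as one of these calls returns true, and returns true if none does. Answers are cached within one search.

\begin{lemma}[Behnezhad {\cite[Observation 3.4 and Lemma 3.8]{Beh}}]\label{lem:beh}
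The search from $v$ finds the edge of $M$ at $v$, or finds that there is none. If the graph has $N$ vertices and a separate search is started from each, then for every fixed edge the expected total number of calls on that edge is $O(\log N)$.
\end{lemma}

\section{Lower Bound}\label{sec:lb}

The proof has three steps. We first show that a two-party search problem is hard. We then deduce that it is hard to estimate the matching size of the subgraph of Alice's graph induced by Bob's vertex set. Finally we give each site an independent copy of this problem.

Throughout this section, $s$ is a large even integer, $t=s^2$ and $Q=2^s$.

\subsection{The two-party \RULE\ problem}

A \emph{symbol} is a pair $(q,\beta)\in[Q]\times\{0,1\}$. A \emph{rule} is a triple $(I,a,a')$, where $I\subseteq[t]$ has size $s$ and, for each $i\in I$, $a_i$ and $a'_i$ are symbols with different first components.

Bob holds a uniformly random $z\in\{0,1\}^{[t]\times[Q]}$. The \emph{value} of the symbol $(q,\beta)$ in position $i$ is $z_{i,q}\oplus\beta$. A rule is \emph{good} if, in every position $i\in I$, the symbol $a_i$ has value $1$ and $a'_i$ has value $0$. This condition prescribes $2s$ distinct bits of $z$.

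Alice holds an independent, uniformly random string $x$ with $\ell$ separate bits for each rule. Here $\ell$ is any integer with $2^\ell\ge Q^s$. A rule is \emph{active} if its $\ell$ bits are all $1$. In the \RULE\ problem, the transcript has to name a rule that is both good and active.

\begin{theorem}\label{thm:rule}
A randomized protocol of cost $c\ge1$ solves \RULE\ with probability $O(c\,2^{-s/10})$.
\end{theorem}

\begin{proof}
By fixing the coins we may assume that the protocol is deterministic. We extend its transcript with further announcements. At any moment each player has a set of inputs consistent with the extended transcript, and the two inputs are independent and uniform on these sets. Some coordinates, constant on the set, are declared \emph{fixed}; the others are \emph{free}. Call the set \emph{spread} if every pattern on every set $J$ of free coordinates has probability at most $2^{-0.9|J|}$. Initially all coordinates are free and both sets are spread.

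A \emph{step} consists of one bit of the protocol, followed by this loop. While the speaker's set is not spread, the speaker takes an inclusion-maximal set $J$ of free coordinates that has a pattern of probability greater than $2^{-0.9|J|}$. The choice of $J$ and of the pattern depends only on the transcript. The speaker announces whether the input has this pattern. If it does, $J$ becomes fixed, and the new set is spread by the maximality of $J$. So the loop produces a run of negative answers and at most one positive answer, and both sets are spread after every step.

We first bound the number $f$ of coordinates that are ever fixed. For a player with set $X$, consider the number of free coordinates minus $\log|X|$. The sum of this quantity over both players starts at $0$ and is never negative. A bit of the protocol raises it by at most $1$ in expectation. The sets reached by successive negative answers form a chain determined in advance. Hence the run shrinks the set by a factor of at least $2^y$ with probability at most $2^{-y}$, and it raises the sum by at most $1/\ln2<1.5$ in expectation. A positive answer lowers the sum by at least $|J|/10$. Therefore $\E f\le25c$.

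Call a rule \emph{exposed} once one of its $\ell$ bits of $x$ is fixed, or at least $3s/2$ of its $2s$ bits of $z$ are fixed. Let $F=Q^{1/10}$. If the protocol succeeds, one of the following events occurs.
\begin{enumerate}
\item \emph{$f>F$.} This has probability at most $25c\,2^{-s/10}$.

\item \emph{A rule first exposed in a step of Alice is good.} Condition on the transcript up to the end of that step. More than $s/2$ of the rule's bits of $z$ are free, so it is good with probability at most $2^{-0.45s}$. At most $f$ rules are exposed in this way. The event has probability at most $25c\,2^{-0.45s}$.

\item \emph{A rule is active and is first exposed in a step of Bob that ends with at most $F$ fixed coordinates.} At the end of that step all its bits of $x$ are free, so it is active with conditional probability at most $2^{-0.9\ell}\le Q^{-0.9s}$. In any execution, the number of rules exposed in such steps is at most
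$$
t^s\cdot4^s\cdot4^s\cdot F^{3s/2}Q^{s/2}=(16t)^sQ^{0.65s}.
$$
The factors count the set $I$, a choice of $3s/2$ symbols whose bits are fixed, the second components, and the first components. The event has probability at most $(16tQ^{-1/4})^s\le2^{-s}$.

\item \emph{The output is active and is never exposed.} Conditioning on the full transcript bounds this by $2^{-0.9\ell}\le 2^{-s}$.
\end{enumerate}
Adding the four bounds proves the theorem.
\end{proof}

\subsection{The two-party induced subgraph problem}

In this problem Alice holds a bipartite graph $\Gamma$, Bob holds a set $Z$ of its vertices, and they want to estimate $\mu(\Gamma[Z])$.

\begin{theorem}\label{thm:induced}
Let $2^{1-s}\le\lambda_0\le1/4000$. There are $\lambda\in(\lambda_0/2,\lambda_0]$, integers $N=2^{O(s^4)}$ and $n_1\in[N/10,N]$, and distributions $\yes$ and $\no$ on pairs $(\Gamma,Z)$ with the following properties. The graph $\Gamma$ has $N$ vertices on each side, $Z$ has $n_1$ vertices on each side, and
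\begin{enumerate}
\item[(i)] under $\yes$, $\mu(\Gamma[Z])\ge\lambda n_1/4$ with probability at least $0.99$;
\item[(ii)] under $\no$, $\E\,\mu(\Gamma[Z])\le4\lambda^2n_1$;
\item[(iii)] for $c\ge s^2$, every protocol of cost at most $c$ has advantage $O(c^{3/2}\lambda^{-1}2^{-s/20})$ for $\yes$ and $\no$.
\end{enumerate}
\end{theorem}

The rest of this subsection proves the theorem.

\paragraph{Words and arcs} Let $W$ be the set of words of $t$ symbols. A pair of words $(u,v)$ is an \emph{arc} with rule $(I,a,a')$ if $u_I=a$, $v_I=a'$, and $u$ and $v$ agree outside $I$. An arc determines its rule. The rule together with the tail determines the head, and vice versa.

The \emph{weight} of a word is the sum of the values of its symbols. Let $S$ and $T$ be the sets of words of weight $(t+s)/2$ and $(t-s)/2$. Each position has $Q$ symbols of each value, so for every $z$,
\begin{equation}\label{eq:slab}
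\frac{|S|}{|W|}=\frac{|T|}{|W|}=2^{-t}\binom{t}{(t+s)/2}=\Theta(1/s).
\end{equation}
An arc with tail in $S$ has its head in $T$ exactly when its rule is good. Every word of $S\cup T$ lies on exactly
$$
D=\binom{(t+s)/2}{s}(Q-1)^s\ge Q^s
$$
arcs from $S$ to $T$. Choose $\ell$ so that $\lambda=D2^{-\ell}$ lies in $(\lambda_0/2,\lambda_0]$. Then $2^\ell\ge Q^s$, as Theorem~\ref{thm:rule} requires.

Call an arc \emph{special} if it goes from $S$ to $T$ and its rule is active. Let $M$ be the set of special arcs that share no endpoint with another special arc. It is a matching determined by $x$ and $z$.

\paragraph{Input distributions} In addition to $x$, Alice receives a bit $r_{uv}$ for every arc $(u,v)$. In addition to $z$, Bob receives a bit $b_u$ for every word $u$. Let $R\subseteq W$ contain each word independently with probability $1-\lambda$. Neither player sees $R$. Let $M'$ consist of the arcs of $M$ with both ends in $R$. In both distributions $x$, $z$ and $R$ are independent, and given their values:
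\begin{enumerate}
\item[$\yes$:] $(r,b)$ is uniformly random.
\item[$\no$:] $(r,b)$ is uniformly random subject to $r_{uv}=b_u\oplus b_v\oplus1$ for all $(u,v)\in M'$.
\end{enumerate}
A special arc $(u,v)$ is \emph{realized} if $r_{uv}=b_u\oplus b_v$. Let $\Gamma_0$ be the bipartite graph of realized arcs between $S$ and $T$.

\begin{lemma}\label{lem:gap}
Under $\yes$, $\mu(\Gamma_0)\ge\lambda|S|/4$ with probability at least $0.99$. Under $\no$, $\E\,\mu(\Gamma_0)\le4\lambda^2|S|$.
\end{lemma}

\begin{proof}
Fix $z$. The expected number of special arcs is $\lambda|S|$. Two arcs from $S$ to $T$ with a common endpoint have different rules. So the expected number of special arcs outside $M$ is at most $|S|D\cdot2D\cdot2^{-2\ell}=2\lambda^2|S|$. Also $\E|M\setminus M'|\le2\lambda^2|S|$. Under $\no$, no arc of $M'$ is realized, which gives the second claim.

All good rules give the same number of arcs from $S$ to $T$. There are $\binom ts Q^s(Q-1)^s\ge DQ^s$ good rules, so the number of active ones is binomial with mean at least $\lambda Q^s$, which tends to infinity. By Chebyshev's inequality there are $(1\pm o(1))\lambda|S|$ special arcs with probability $1-o(1)$. Under $\yes$ they are realized independently with probability $1/2$, so with probability $1-o(1)$ at least $3\lambda|S|/8$ are realized. By Markov's inequality, more than $\lambda|S|/8$ special arcs lie outside $M$ with probability at most $16\lambda\le0.004$. The first claim follows.
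\end{proof}

\begin{lemma}\label{lem:indist}
Let $c\ge s^2$. If Alice holds $(x,r)$ and Bob holds $(z,b)$, every protocol of cost at most $c$ has advantage $O(c^{3/2}\lambda^{-1}2^{-s/20})$ for $\yes$ and $\no$.
\end{lemma}

\begin{proof}
We may assume that the protocol is deterministic. Let $\Pi$ be its transcript. Unless stated otherwise, probabilities refer to $\yes$, under which $x,r,z,b,R$ are independent.

Let $A$ be the set of all $r$ such that $(x,r)$ is consistent with $\Pi$. Let $B$ be the set of all $b$ such that $(z,b)$ is consistent with $\Pi$. Thus $A$ depends only on $(x,\Pi)$, and $B$ only on $(z,\Pi)$. Given $(x,z,R,\Pi)$, the strings $r$ and $b$ are independent and uniform on $A$ and $B$. Call such a set \emph{large} if its density is at least $2^{-2c}$. There are at most $2^c$ transcripts, so each of $A$ and $B$ is large with probability at least $1-2^{-c}$.

Define
$$
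\gamma_A=\max_e\Pr[e\in M\mid x,\Pi],\qquad \gamma_B=\max_e\Pr[e\in M\mid z,\Pi].
$$
Players who hold only $x$ and $z$ can sample $r$ and $b$ privately and run the protocol. Either of them can then send the rule of a maximizing arc in $O(s^2)$ bits. The rule of an arc of $M$ is good and active, so Theorem~\ref{thm:rule} gives
\begin{equation}\label{eq:gamma}
\E\gamma_A+\E\gamma_B=O(c\,2^{-s/10}).
\end{equation}

For fixed $(x,z,R,\Pi)$, consider the random vectors
$$
Y_A=(r_{uv})_{(u,v)\in M'},\qquad Y_B=(b_u\oplus b_v\oplus1)_{(u,v)\in M'},
$$
and let $\Delta_A$ and $\Delta_B$ be their deficits. We show that both are small.

\emph{Alice's side.} Order all arcs. For $r$ uniform on $A$, let $d_e=1-H(r_e\mid r_{<e})\ge0$. These numbers depend only on $(x,\Pi)$, and their sum is at most $2c$ if $A$ is large. By the chain rule, and because conditioning does not increase entropy, $\Delta_A\le\sum_{e\in M}d_e$. So, when $A$ is large,
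\begin{equation}\label{eq:alice}
\E[\Delta_A\mid x,\Pi]\le2c\,\gamma_A .
\end{equation}

\emph{Bob's side.} Fix $(z,\Pi)$ such that $B$ is large, and let $b$ be uniform on $B$. For $P\subseteq W$ and distinct $u,v\notin P$, put
$$
\psi(u,v,P)=\E\Big[\big(\E[(-1)^{b_u+b_v}\mid b_P]\big)^2\Big].
$$
Given $b_P$, the remaining bits are uniform on a slice of $B$. The density of this slice in $\{0,1\}^{W\setminus P}$ is below $2^{-2c-y}$ with probability at most $2^{-y}$. Averaging Lemma~\ref{lem:level2} over the slices gives, for every $P$,
\begin{equation}\label{eq:pairs}
\sum_{u,v\notin P,\ u\ne v}\psi(u,v,P)=O(c^2).
\end{equation}
For $(u,v)\in M'$, all other arcs of $M'$ have both ends in $R\setminus\{u,v\}$. The chain rule therefore gives
$$
\Delta_B\le\sum_{(u,v)\in M'}\Big(1-H\big(b_u\oplus b_v\mid b_{R\setminus\{u,v\}}\big)\Big)\le\sum_{(u,v)\in M}\psi(u,v,R\setminus\{u,v\}).
$$
The set $R$ is independent of $(x,z,\Pi)$. The event $u,v\notin R$ has probability $\lambda^2$ and is independent of $R\setminus\{u,v\}$. Hence, by (\ref{eq:pairs}),
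\begin{equation}\label{eq:bob}
\E[\Delta_B\mid z,\Pi]\le\gamma_B\sum_{u\ne v}\E_R\,\psi(u,v,R\setminus\{u,v\})
=\frac{\gamma_B}{\lambda^2}\,\E_R\sum_{u,v\notin R,\ u\ne v}\psi(u,v,R)=O\Big(\frac{c^2\gamma_B}{\lambda^2}\Big).
\end{equation}

\emph{Comparing the distributions.} Let $f_A$ and $f_B$ be the probability densities of $Y_A$ and $Y_B$ relative to the uniform distribution on $\{0,1\}^{M'}$. Let $\delta_A$ and $\delta_B$ be their total variation distances from it. Given $(x,z,R)$, the distribution $\no$ is $\yes$ conditioned on $Y_A=Y_B$, an event of probability $2^{-|M'|}$. So, with $w$ uniform on $\{0,1\}^{M'}$,
$$
\frac{\Pr_{\no}[\Pi\mid x,z,R]}{\Pr_{\yes}[\Pi\mid x,z,R]}=\E_w[f_A(w)f_B(w)]
\ge\E_w\big[\min(f_A(w),1)+\min(f_B(w),1)-1\big]=1-\delta_A-\delta_B .
$$
The triple $(x,z,R)$ has the same law in both distributions, so the advantage is at most $\E[\delta_A+\delta_B]$. Sets that are not large contribute at most $2\cdot2^{-c}$ to this expectation. By Pinsker's and Jensen's inequalities and (\ref{eq:gamma}), (\ref{eq:alice}), (\ref{eq:bob}), the large sets contribute $O\big(\sqrt{c^2\lambda^{-2}\cdot c\,2^{-s/10}}\big)$.
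\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Alice builds a directed graph on $W'=W\times\{0,1\}$. For every arc $(u,v)$ with an active rule and each $\beta\in\{0,1\}$, it has an edge from $(u,\beta)$ to $(v,\beta\oplus r_{uv})$. Bob forms the disjoint sets
$$
S'=\{(u,b_u):u\in S\},\qquad T'=\{(v,b_v):v\in T\}.
$$
The edges from $S'$ to $T'$ form a copy of $\Gamma_0$. By (\ref{eq:slab}), each of the two sets is a fraction $\sigma=\Theta(1/s)$ of $W'$. We raise this fraction to a constant by taking a Cartesian power.

Let $m=\lfloor1/(4\sigma)\rfloor$. Both sides of $\Gamma$ are copies of $(W')^m$, so $\log N=m(t(s+1)+1)=O(s^4)$. A left tuple and a right tuple are adjacent if they differ in exactly one coordinate, and in that coordinate Alice's directed graph has an edge from the left entry to the right entry. On the left, $Z$ contains the tuples with one entry in $S'$ and all other entries outside $S'\cup T'$. On the right, it contains the tuples with one entry in $T'$ and all others outside $S'\cup T'$. Thus
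$$
n_1=m\sigma(1-2\sigma)^{m-1}N\ge N/10 .
$$

Consider an edge of $\Gamma[Z]$. The right tuple has no entry in $S'$, so the changed coordinate is the one where the left tuple lies in $S'$. Likewise it is the one where the right tuple lies in $T'$. Hence $\Gamma[Z]$ is a disjoint union of $n_1/|S|$ copies of $\Gamma_0$, one for each choice of this coordinate and of the other entries. Properties (i) and (ii) now follow from Lemma~\ref{lem:gap}. Property (iii) follows from Lemma~\ref{lem:indist}, since $\Gamma$ is a function of $(x,r)$ and $Z$ is a function of $(z,b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The graphs below have $2^{O(s^4)}$ vertices. We choose $s=\Theta((\log n)^{1/4})$ so that this is at most $n$, and pad with isolated vertices. Sites that are not needed receive no edges.

For part (a), apply Theorem~\ref{thm:induced} with $\lambda_0=\alpha/4000$. If $\kappa_0$ is small enough, then $\lambda\ge2^{-s/150}$. If $C$ is large enough, we may assume that $k=\lceil\lambda^{-2}\rceil$.

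\paragraph{Input reduction} Let $(\Gamma_i,Z_i)$, $i\in[k]$, be independent instances. Take $(k+1)N$ vertices on each side, and split them uniformly at random into blocks $P_0,\ldots,P_k$, each with $N$ vertices on each side. For each $i$, independently choose a uniformly random side-preserving injection $\phi_i$ that maps $Z_i$ into $P_i$ and the other vertices of $\Gamma_i$ into $P_0$. Site $i$ receives the edges of $\phi_i(\Gamma_i)$. Let $G$ be the union of these graphs. The edges that avoid $P_0$ form disjoint copies of the graphs $\Gamma_i[Z_i]$, so
\begin{equation}\label{eq:pool}
\sum_i\mu(\Gamma_i[Z_i])\le\mu(G)\le2N+\sum_i\mu(\Gamma_i[Z_i]).
\end{equation}

Two sites may have received the same edge. To obtain a partition, replace each vertex $v$ by copies $(v,j)$, $j\in\mathbb Z_k$. Site $i$ replaces its edge $uv$, with $u$ on the left, by the $k$ edges joining $(u,j)$ to $(v,j+i)$. The edge sets are now disjoint. Matchings and vertex covers of $G$ both lift to ones that are $k$ times larger, so by K\H{o}nig's theorem the matching size is multiplied by exactly $k$. A protocol for \DMC\ therefore estimates $\mu(G)$ with ratio $\alpha$.

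\paragraph{Correctness} Suppose that all instances come from $\yes$. By (i) and Markov's inequality, with probability at least $0.98$ at least half of them have $\mu(\Gamma_i[Z_i])\ge\lambda n_1/4$. Then $\mu(G)\ge k\lambda n_1/8$.

Suppose that all come from $\no$. We have $2N\le20n_1\le20k\lambda^2n_1$. By (ii), (\ref{eq:pool}) and Markov's inequality, $\mu(G)\le220k\lambda^2n_1$ with probability at least $0.98$. Since $220\lambda<\alpha/8$, a protocol for \DMC\ distinguishes the two cases with advantage at least $2/5$.

\paragraph{Communication cost} Change the distributions of the instances from $\no$ to $\yes$ one at a time. For some $i$, the change at site $i$ moves the acceptance probability by at least $2/(5k)$.

For every fixed $(\Gamma_i,Z_i)$, the map $\phi_i$ is by symmetry uniform among all side-preserving injections. So Alice, who holds $\Gamma_i$, and Bob, who holds $Z_i$, can draw it with public coins. Bob then draws the blocks from their conditional distribution given $\phi_i$ and $Z_i$, which does not depend on $\Gamma_i$. He also draws the other instances and their maps. Alice plays site $i$, and Bob plays the coordinator and the other sites.

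If the protocol for \DMC\ has cost at most $c$, where $c\ge s^2$, property (iii) gives
$$
\frac{2}{5k}=O\big(c^{3/2}\lambda^{-1}2^{-s/20}\big).
$$
Thus $c^{3/2}=\Omega(\lambda^32^{s/20})=\Omega(2^{3s/100})$, that is, $c=\Omega(2^{s/50})$. This proves (a).

\paragraph{Two sites} For part (b), take $\lambda_0=1/4000$. The first site holds $\Gamma$. The second site joins each vertex outside $Z$ to a new vertex of degree one. Some maximum matching contains all these pendant edges, so
$$
\mu(G)=2N-2n_1+\mu(\Gamma[Z])\le2N .
$$
With probability at least $0.99$ in each case, $\mu(\Gamma[Z])$ is at least $\lambda n_1/4$ under $\yes$ and at most $400\lambda^2n_1\le\lambda n_1/10$ under $\no$. The difference exceeds $\lambda N/100>10^{-7}\cdot2N$. A protocol with ratio $1-10^{-7}$ thus has advantage at least $2/5$, and by (iii) its cost is $\Omega(2^{s/30})$. \qed

\section{Upper Bound}\label{sec:up}

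We measure communication in \emph{units} of $k\log n$ bits. Sending a vertex name to all sites and collecting one name from each costs $O(1)$ units. In this section an edge may be held by several sites, and the graph is the simple graph formed by the union of the sets $E^i$. Implicit constants may depend on the accuracy parameters, but not on $n$ or $k$.

\subsection{Reduction to additive error}

A \emph{$(\rho,\delta)$-estimator} is a protocol that, on a graph $G$ with $N=O(n)$ vertices, outputs a number $Y\in[0,N]$ such that
$$
\rho\mu(G)-\delta N\le\E Y\le\mu(G)+\delta N .
$$
The standard device of contracting vertices at random (see, e.g., \cite{BKS}) turns this into a multiplicative guarantee.

\begin{lemma}\label{lem:hash}
Let $0<\alpha<\rho\le1$ be constants, and let $\eps=(\rho-\alpha)/10$ and $\delta=\eps^2$. Suppose that there is a $(\rho,\delta)$-estimator of expected cost $O(N^a\log^bn)$ units, for constants $a>0$ and $b\ge0$. Then \DMC\ with ratio $\alpha$ has a protocol of cost $O(kn^a\log^{b+2}n)$ bits.
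\end{lemma}

\begin{proof}
For each power of two $N\le n/\eps$, let $G_N$ be the image of $G$ under a public random map $V\to[N]$, with loops removed. A matching of $G_N$ lifts to one of $G$, so $\mu(G_N)\le\mu$, where $\mu=\mu(G)$. Conversely, take a maximum matching of $G$ and delete one edge for each colliding pair of its endpoints. This shows that $\E\,\mu(G_N)\ge\mu-2\mu^2/N$.

Let $\bar Y_N$ be the average of $O(\log n)$ independent runs of the estimator on $G_N$, each with a fresh map. By Hoeffding's inequality, with probability at least $0.99$ every $\bar Y_N$ is within $\delta N$ of its mean. Output the largest of $0$ and the numbers $\bar Y_N-2\delta N$. On the above event this is at most $\mu$. If $\mu\ge1$, some $N$ lies in $[\mu/\eps,2\mu/\eps)$, and the output is at least
$$
\rho(1-2\eps)\mu-4\delta N\ge(\rho-10\eps)\mu=\alpha\mu .
$$
The expected cost is $O(n^a\log^{b+1}n)$ units. Aborting at $100$ times this bound adds at most $1/100$ to the error probability.
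\end{proof}

From now on $G=(V,E)$ has $N$ vertices.

\subsection{The pivot process}

Let $A\subseteq V$ and $0<p\le1$. Every vertex has an independent public Poisson clock of rate $1$, which runs during the time interval $[0,p]$. The process maintains a set of \emph{pivots}, initially empty. A vertex of $A$ is \emph{alive} as long as no pivot is adjacent to it, and \emph{dead} afterwards. When the clock of an alive vertex rings, that vertex becomes a pivot. Pivots are pairwise nonadjacent, so they stay alive.

For each ring, the coordinator tests whether the vertex is in $A$, asks the sites whether it is adjacent to a pivot, and announces the outcome. This costs one membership test and $O(1)$ units. There are $pN$ rings in expectation. At the end all sites know the pivots and the times at which they were chosen.

For an edge $e$, let $X_e\le p$ be the length of time during which both its ends are alive. Let $L_v=\sum_{e\ni v}X_e$. The first identity below is a continuous-time form of the argument in~\cite{Veldt}.

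\begin{lemma}\label{lem:hazard}
For $v\in A$, we have $\E L_v=\Pr[v\text{ is dead at time }p]$ and $\E L_v^2\le2$.
\end{lemma}

\begin{proof}
Let $L(\tau)$ be the part of $L_v$ accumulated by time $\tau$, and let $\chi(\tau)$ indicate that $v$ is dead at time $\tau$. While $v$ is alive, its death rate is the number of its alive neighbours, which is also the growth rate of $L$. So $\chi-L$ is a martingale. This gives the first claim, and also
$\E L_v^2=2\E\int_0^pL\,dL=2\E\int_0^pL\,d\chi\le2\E L_v\le2$.
\end{proof}

\paragraph{Screening} Say that site $i$ \emph{blocks} a vertex $w\in V$ at time $\tau$ if $E^i$ has an edge between $w$ and a pivot chosen by then. Each site knows which vertices it blocks at each time. Let $g_\tau(w)$ be the number of sites that block $w$. Let $j_\tau(u,w)$ be the number of sites that hold the edge $uw$ and do not block $w$; we say that these sites \emph{offer} $w$ to $u$. Define
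$$
\omega_\tau(u,w)=\frac{j_\tau(u,w)}{g_\tau(w)+j_\tau(u,w)},\qquad
\Phi_\tau=\sum_{u\text{ alive at time }\tau}\ \sum_{w\in V}\omega_\tau(u,w),
$$
where $0/0=0$.

To \emph{screen} an offered pair $(u,w)$ at time $\tau$, the coordinator receives $w$ from the $j\ge1$ sites that offer it. It then asks the sites, in a public random order attached to the pair, whether they block $w$, and stops at the first one that does. The pair \emph{passes} if none does. With $g=g_\tau(w)$, the expected number of messages is $O(j+k/(g+1))$. Since $g+j\le k$ and $j\ge1$, both $j$ and $k/(g+1)$ are at most $kj/(g+j)$. Hence
\begin{equation}\label{eq:screen}
\text{screening $(u,w)$ at time $\tau$ costs $O(\omega_\tau(u,w))$ units in expectation.}
\end{equation}
A pair that passes has $\omega_\tau(u,w)=1$. The next lemma is what keeps the total cost linear in $k$.

\begin{lemma}\label{lem:potential}
$\E\int_0^p\Phi_\tau\,d\tau\le N(1+\ln k)$ and $\E\Phi_p\le N(1+\ln k)/p$.
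\end{lemma}

\begin{proof}
Consider the potential $\sum_{w\in V}\sum_{i=1}^{g_\tau(w)}1/i$. It starts at $0$ and never exceeds $N(1+\ln k)$. If the clock of an alive vertex $u$ rings, then $g(w)$ grows by $j(u,w)$ for every $w$. The term of $w$ then grows by at least $\omega(u,w)$, evaluated just before the ring. So the potential grows at expected rate at least $\Phi_\tau$, which proves the first bound.

As time passes, $g_\tau$ does not decrease, $j_\tau$ does not increase, and the alive set shrinks. Thus $\Phi_\tau$ is nonincreasing, and the second bound follows from the first.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}(a)}

By Lemma~\ref{lem:hash}, it suffices to give, for each constant $\delta>0$, a $(1/2,\delta)$-estimator of expected cost $O(\sqrt N\log^2n)$ units. If $N<\delta^{-4}$, the sites send all their edges. So assume $N\ge\delta^{-4}$.

\paragraph{Algorithm}
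\begin{enumerate}
\item Run the pivot process with $A=V$ and $p=N^{-1/2}$. Let $S$ be the set of vertices alive at time $p$.
\item Give every unordered pair of vertices an independent public rank, uniform in $[0,1]$. Let $M$ be the greedy matching of $G[S]$ for these ranks, and let $K$ consist of the dead vertices and the vertices covered by $M$. These objects are not computed.
\item Choose a uniformly random vertex $v$. Ask the sites whether $v\in S$, and if so run the local search from $v$ in $G[S]$. Output $Y=N/2$ if $v\in K$, and $Y=0$ otherwise.
\end{enumerate}

\paragraph{Correctness} We have $\E Y=\E|K|/2$. The set $K$ is a vertex cover, so $\E Y\ge\mu(G)/2$.

For the other direction, give each edge $e$ the weight $\E X_e+\Pr[e\in M]$. By Lemma~\ref{lem:hazard}, the load of a vertex $v$ is $\Pr[v\in K]\le1$, so the total weight is $\E Y$. Consider a set of $2j+1$ vertices, where $j\ge1$. It spans weight at most $j+1/2$ because of the loads. It also spans weight at most $j+pj(2j+1)$, because $M$ is a matching and $X_e\le p$. The smaller of the two bounds is at most
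$$
j\big(1+\min\{1/(2j),3pj\}\big)\le j(1+2\sqrt p).
$$
Applying Lemma~\ref{lem:edmonds} to the weights divided by $1+2\sqrt p$ gives
$\E Y\le(1+2\sqrt p)\mu(G)\le\mu(G)+N^{3/4}\le\mu(G)+\delta N$.

\paragraph{Communication cost} Step 1 costs $O(\sqrt N)$ units in expectation. Condition on its outcome. All offers and screenings below refer to time $p$.

For $u\in S$, each site sorts the vertices $w$ that it offers to $u$ by the rank of $uw$. The neighbours of $u$ in $G[S]$ are exactly the offered vertices that pass screening. When the search first scans the edges at $u$, the coordinator fetches the first entry of every list, for $O(1)$ units. It then merges the lists only as far as the scans at $u$ require. Each pair is screened once, and the next entry is fetched from each site that offered it. These extra messages are covered by (\ref{eq:screen}). Every scanned vertex other than $v$ is reached through a pair that passed. So the expected cost of the search, over the screening orders, is
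$$
O\Big(1+\sum_{(u,w)\text{ screened}}\omega_p(u,w)\Big)\ \text{units}.
$$

We claim that every offered pair $(u,w)$ with $u\in S$ is screened for $O(\log N)$ starting vertices $v$, in expectation over the ranks. If $w\in S$, then $uw$ is an edge of $G[S]$. It is screened only if the search makes a call on it, and Lemma~\ref{lem:beh} applies.

If $w\notin S$, add $w$ to $G[S]$ as a pendant neighbour of $u$, with the rank of the pair $uw$. This rank is independent of those in $G[S]$. The search from $v$ in the larger graph is identical to the original search until its first call on $uw$. If $(u,w)$ is screened, some scan at $u$ in the original search advances past the rank of $uw$, so such a call takes place. The claim follows from Lemma~\ref{lem:beh} for the larger graph.

Averaging over $v$, Step 3 costs $O(1+\Phi_p(\log N)/N)$ units in expectation. By Lemma~\ref{lem:potential}, the mean of this is $O(\sqrt N\log^2n)$. \qed

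\subsection{Proof of Theorem~\ref{thm:upper}(b)}

To find augmenting paths we need access to actual matchings. An \emph{oracle of cost $T$} for a vertex set lets the coordinator decide the membership of any vertex with at most $T$ units, in the worst case. An oracle for a matching returns the mate of a vertex, if it has one. The set or matching is a function of the inputs and the public coins, so the answers are consistent. Each construction below uses fresh coins, and its guarantees hold conditionally on all earlier ones.

\begin{lemma}\label{lem:weak}
Let $0<\delta<1$ be a constant and let $0<p\le1$. Suppose that $A\subseteq V$ has an oracle of cost $T\ge1$. After preprocessing of expected cost $O(pNT)$ units, we obtain an oracle of cost $O(T(\log n)^4/p^4)$ for a matching $M$ in $G[A]$. If $\mu(G[A])\ge\delta N$, then $\E|M|\ge\delta^2N/200$.
\end{lemma}

\begin{proof}
The preprocessing is the pivot process on $A$. Give every unordered pair $uw$ an independent public time $\theta_{uw}$, uniform in $[0,p]$. Let $G_1$ consist of the edges $uw$ whose two ends are alive at time $\theta_{uw}$.

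\emph{The graph $G_1$ has a large matching.} Suppose that $\mu(G[A])\ge\delta N$, and let $S$ be the final alive set. We have $G[S]\subseteq G_1$ and $\mu(G[A])\le|A\setminus S|+\mu(G[S])$. So either $\E\,\mu(G_1)\ge\delta N/2$, or $\E|A\setminus S|\ge\delta N/2$.

In the second case, $\E\sum_eX_e\ge\delta N/4$ by Lemma~\ref{lem:hazard}. Let $G_0\subseteq G_1$ consist of the edges with $\theta_e<pX_e$. Given the process, each edge $e$ lies in $G_0$ independently with probability $X_e$. So $G_0$ has at least $\delta N/4$ edges in expectation, and $\E\deg_{G_0}(v)^2\le\E[L_v+L_v^2]\le3$. By (\ref{eq:turan}) and the Cauchy--Schwarz inequality, $\E\,\mu(G_0)\ge(\delta N/4)^2/(3N)$. In both cases,
\begin{equation}\label{eq:g1}
\E\,\mu(G_1)\ge\delta^2N/48 .
\end{equation}

\emph{Listing neighbours in $G_1$.} Given $u$, the coordinator checks that $u\in A$. It finds the earliest pivot adjacent to $u$, if there is one, and announces it. The sites now know when $u$ is alive. They report, one at a time, every $w$ such that at time $\theta_{uw}$ the vertex $u$ is alive and they offer $w$ to $u$. The coordinator screens each such pair at time $\theta_{uw}$. If it passes, the coordinator tests whether $w\in A$. The vertices that survive both tests are exactly the neighbours of $u$ in $G_1$.

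Charge exactly $T$ units for each membership test. By (\ref{eq:screen}) and Lemma~\ref{lem:potential}, the expected cost of listing, summed over all $u$, is
$$
O\Big(TN+\frac Tp\,\E\int_0^p\Phi_\tau\,d\tau\Big)=O\Big(\frac{TN\log n}{p}\Big).
$$
Let $\eta=\delta^2/1000$. Call $u$ \emph{heavy} if listing its neighbours costs more than $dT$. By Markov's inequality we can choose $d=O((\log n)/p)$ so that at most $\eta N$ vertices are heavy in expectation. Heaviness is determined by the inputs and the coins, and is tested by listing with a cutoff. Let $G_2$ be $G_1$ without the edges at heavy vertices. Every listed neighbour is charged $T$, so $G_2$ has maximum degree at most $d$. A neighbourhood in $G_2$ can be listed with $O(d^2T)$ units.

\emph{The matching.} Take the greedy matching of $G_2$ for fresh public ranks. By Lemma~\ref{lem:beh}, the local searches from all vertices together make $O(Nd\log N)$ calls in expectation. Set a budget of $O(d\log n)$ calls, large enough that at most $\eta N$ searches exceed it in expectation. Let $M$ consist of the greedy edges for which the searches from both ends stay within the budget. Two truncated searches find the mate of a vertex in $M$, for $O(d^3T\log n)$ units. If $\mu(G[A])\ge\delta N$, then (\ref{eq:g1}) gives
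\[
\E|M|\ge\tfrac12\big(\delta^2N/48-\eta N\big)-\eta N\ge\delta^2N/200 . \qedhere
\]
\end{proof}

\paragraph{Almost maximal matchings} Apply Lemma~\ref{lem:weak} $\lceil100/\delta^3\rceil$ times, each time to the vertices of $A$ that are still unmatched, and take the union of the matchings. Let $A'$ be the set left unmatched, and let $q=\Pr[\mu(G[A'])\ge\delta N]$. The unmatched set only shrinks, so every application adds at least $q\delta^2N/200$ edges in expectation. There are at most $N/2$ edges in total. Hence $q\le\delta$, and
\begin{equation}\label{eq:almost}
\E\,\mu(G[A'])\le2\delta N .
\end{equation}
We call the union a \emph{$\delta$-maximal matching} of $G[A]$. The construction also applies to any subgraph of $G$ obtained by a public rule for discarding edges.

The next lemma is McGregor's parallel depth-first search~\cite{McG05}, in the oracle form of~\cite{BKS}. We include a proof for completeness.

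\begin{lemma}\label{lem:boost}
For each constant $0<\eps<1$ there is a constant $\xi>0$ with the following property. Given an oracle for a matching $M$, a constant number of applications of Lemma~\ref{lem:weak} yields an oracle for a matching $M^+$ with $|M^+|\ge|M|$. If $|M|\le\mu(G)-\eps N$, then $\E|M^+|\ge|M|+\xi N$. A query to $M^+$, or to a set passed to Lemma~\ref{lem:weak}, is answered by $O(1)$ queries to earlier matching oracles.
\end{lemma}

\begin{proof}
Put $\beta=(\eps^2/2)(\eps/2)^{2/\eps}$, $R=\lceil8/(\eps\beta)\rceil$ and $\delta=\beta/(8R)$. With public coins, choose $\ell$ uniformly from $\{1,\ldots,\lfloor1/\eps\rfloor\}$, and give each vertex an independent uniform label in $[2\ell]$. Let $G'$ consist of the edges that join labels $2i-1$ and $2i$, for some $i$. A vertex with label $2i<2\ell$ is \emph{usable} if it has a mate in $M$ with label $2i+1$. A vertex with label $2\ell$ is usable if it is unmatched in $M$.

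Every vertex with label $1$ that is unmatched in $M$ starts an \emph{active path}. The last vertex of an active path is its \emph{head}. In each of $R$ rounds, let $A$ consist of the heads and the usable vertices not yet visited, and take a $\delta$-maximal matching of $G'[A]$.
\begin{itemize}
\item If a head is matched to $y$, then $y$ becomes \emph{visited} and is appended to the path. If $y$ has label $2\ell$, the path is \emph{complete} and no longer active. Otherwise the mate of $y$ in $M$ is appended as the new head.
\item If a head is not matched, it is \emph{abandoned}. It is removed from the path together with its predecessor. If it has no predecessor, the path disappears.
\end{itemize}
A vertex with an even label is visited at most once, and a vertex with an odd label above $1$ enters a path only together with its mate. So the complete paths are vertex-disjoint augmenting paths. Let $M^+$ be the result of augmenting along them.

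The union of $M$ and the matchings of the rounds so far has degree at most $R+1$. By induction on the rounds, the state of a vertex is determined by the labelled ball of radius $O(\ell R)$ around it in this union. This proves the claim about queries.

In each round, every active path visits a vertex or abandons one, and this happens at most once to each vertex. The number of active paths never grows, so at most $N/R$ paths are active at the end.

Suppose now that $|M|\le\mu(G)-\eps N$. Then there are at least $\eps N$ vertex-disjoint augmenting paths, and at least $\eps N/2$ of them have at most $2/\eps$ vertices. Orient them arbitrarily. Call one \emph{aligned} if its labels are $1,2,\ldots,2\ell$ in order. At least $\beta N$ are aligned in expectation.

We claim that an aligned path $x_1y_1\cdots x_\ell y_\ell$ either meets a path that is complete or active at the end, or has an edge $x_iy_i$ whose ends were both in $A$ and left unmatched in some round. Suppose that neither holds. Then $x_1$ was abandoned. If $x_i$ was abandoned in some round, then $y_i$, which is usable, was visited in that round or earlier. For $i<\ell$, the vertex $x_{i+1}$ then entered a path, and so it too was abandoned. By induction $y_\ell$ was visited. It therefore lies on a complete path, a contradiction.

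In any one round, the edges of the second kind form a matching among the vertices left unmatched. So by (\ref{eq:almost}), the number $P$ of complete paths satisfies
$$
\beta N\le\frac2\eps\Big(\E P+\frac NR\Big)+2\delta RN\le\frac2\eps\,\E P+\frac{\beta N}2 .
$$
The lemma follows with $\xi=\eps\beta/4$.
\end{proof}

\paragraph{Algorithm and correctness} Start from the empty matching and apply Lemma~\ref{lem:boost} $\lceil1/(\eps\xi)\rceil$ times. Let $M$ be the result, and let $q=\Pr[|M|\le\mu(G)-\eps N]$. Every application gains at least $q\xi N$ edges in expectation, so $q\le\eps$. Hence $\mu(G)-2\eps N\le\E|M|\le\mu(G)$. Query the oracle for $M$ at a uniformly random vertex, and output $N/2$ if it is matched and $0$ otherwise. This is a $(1,2\eps)$-estimator.

\paragraph{Communication cost} The algorithm applies Lemma~\ref{lem:weak} a constant number $J=J(\eps)$ of times. In the $j$-th application take
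$$
p=N^{-a_j},\qquad a_j=10^{\,j-J-1}.
$$
Let $T_j$ bound the cost of every oracle built from the first $j$ applications. Then $T_0=O(1)$ and $T_j=O(T_{j-1}N^{4a_j}\log^4n)$. Since $4(a_1+\cdots+a_j)\le5a_j$, we get $T_j=O(N^{5a_j}\log^{4j}n)$. The expected cost of the $j$-th preprocessing is therefore
$$
O(N^{1-a_j}T_{j-1})=O(N^{1-a_j/2}\log^{4J}n)
$$
units, and the final query costs $T_J=O(\sqrt N\log^{4J}n)$ units. The total is $O(N^{1-a_1/2}\log^{4J}n)$ units. Apply Lemma~\ref{lem:hash} with $\rho=1$, choosing $2\eps=((1-\alpha)/10)^2$ in the estimator. This proves Theorem~\ref{thm:upper}(b) with $\kappa=a_1/3$. \qed

\section{Conclusion}\label{sec:conc}

In the message-passing model, estimating the size of a maximum matching is polynomially cheaper than reporting a matching, at every fixed ratio below $1$. This confirms the possibility raised in~\cite{HRVZ}. At the same time, no constant ratio can be achieved with ${\rm poly}(k,\log n)$ bits.

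The main remaining question is the dependence on $n$. For a fixed ratio below $1/2$ and a large constant number of sites, the complexity lies between $2^{\Omega((\log n)^{1/4})}$ and $O(\sqrt n\log^4n)$, and we do not know whether it is $n^{o(1)}$. The saving $\kappa$ in Theorem~\ref{thm:upper}(b) tends to $0$ very quickly as $\alpha$ tends to $1$, and we do not know whether it has to tend to $0$ at all. Finally, for constant $k$, the best ratio achievable with polylogarithmic communication lies between $1/k$ and $O(1/\sqrt k)$.

\end{document}
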